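\documentclass[11pt,oneside,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\LL{\mathscr{L}}
\def\NN{\mathscr{N}}
\def\A{\mathscr{A}}
\def\T{\mathscr{T}}
\def\HH{\mathfrak{H}}
\def\1{\mathbf{1}}
\def\f{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{\sc A Short Proof of the Multivariate CLT \\ for Berry's Nodal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
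Peccati and Vidotto proved that the nodal lengths of Berry's random wave in finitely many planar domains are jointly asymptotically Gaussian at high energy, with the covariance of a white noise, and that the same holds for the numbers of zeros of the complex wave. We give one short proof of both statements, which assumes neither the one-dimensional limit theorems nor the variance asymptotics. All chaotic projections are read off from the Taylor series of the mean density of zeros of a shifted wave, and both of Berry's variance constants come from averaging one quartic polynomial over a circle. The proof covers all bounded sets of finite perimeter.
\end{abstract}

\section{Introduction}

This note contains a self-contained proof of the multivariate central limit theorem (CLT) of Peccati and Vidotto \cite[Theorem 3.2]{PV20} for the nodal sets of {\bf Berry's random wave model} \cite{Ber77,Ber02}. The original argument has two layers. The first is the one-dimensional theory of Nourdin, Peccati and Rossi \cite{NPR19}. It derives the chaos expansions by approximating Dirac masses in $L^2$, and shows that the fourth chaos is dominant and asymptotically Gaussian. The second consists of geometric estimates for pairs of domains, 21 asymptotic covariances for the real wave and 55 more for the complex one, and the multidimensional CLT of \cite{PT05}.

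\smallskip

We keep the principle, due to \cite{MPRW16}, that the fourth chaos dominates, but we use no result from either layer. The proof is organised around one function $\Psi$, the mean density of zeros of the wave after a deterministic shift. There are three simplifications.
\begin{itemize}
\item[(i)] By the Cameron--Martin formula, the chaos kernels of the nodal measure are given by the Taylor coefficients of $\Psi$. This replaces the approximation procedure and the tables of Hermite coefficients.
\item[(ii)] At large distances, the covariance matrix of the wave and its gradient is, to leading order, a multiple of a rotation acting on the value and the radial derivative. The limiting variance is therefore the squared norm of a circular average of the quartic term of $\Psi$. This single computation, common to the real and complex cases, replaces the 76 covariances.
\item[(iii)] We work with a vector space of test functions, so that several domains cost no more than one.
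\end{itemize}
The outside tools are textbook facts, stated in Section \ref{s:main} and in the appendix. The main ones are the Kac--Rice formulae, the leading asymptotics of $J_0$ and $J_1$, and the one-dimensional fourth moment theorem.

\smallskip

Several later papers simplify or extend parts of \cite{NPR19,PV20}. The closest to ours are those of Gass and Maini. Gass \cite{Gas25} uses test functions and tensor-valued chaos coefficients, and obtains CLTs for nodal volumes of random waves in any dimension from spectral criteria that avoid explicit variance computations. (His test functions are defined by a Fourier decay condition, which fails for the indicator of a rectangle.) Maini \cite{Mai23} computes asymptotic covariances of integrals of stationary fields over sets of finite perimeter by means of covariograms. See also \cite{Vid21} for a reduction of the nodal length to one Hermite functional, \cite{MRT23,ST25} for more economical chaos expansions, and \cite{NPV23,Smu24} for functional and quantitative extensions. Remark \ref{r:credit} lists the ideas that we borrow.

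\smallskip

\noindent{\bf Some conventions.} We write $\Longrightarrow$ for convergence in law and $|\cdot|$ for the Euclidean norm. The symbol $\|\cdot\|$ denotes the Hilbert norm of a tensor and the operator norm of a linear map. The letter $c$ stands for a finite constant that may vary between occurrences. Such constants, and those implicit in $O(\cdot)$, may depend on the test function but not on the scale $R\geq 2$.

\smallskip

\noindent{\bf Plan.} Section \ref{s:model} fixes the notation, Section \ref{s:main} states the results, and Section \ref{s:proofs} proves them. Appendix \ref{app} recalls the standard tools.

\section{The model}\label{s:model}

Let $b$ be the smooth centered Gaussian field on $\R^2$ with covariance
$$
\E[b(x)b(y)]=J_0(|x-y|),
$$
and let $\widehat b$ be an independent copy. These fields are stationary and isotropic, and they solve $\Delta f+f=0$. The {\bf real} and {\bf complex random waves} with energy $4\pi^2E$ can be realised as
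$$
B_E(x)=b(Rx),\qquad B_E^{\mathbb C}(x)=b(Rx)+i\,\widehat b(Rx),\qquad R=2\pi\sqrt E .
$$
Let $\A$ be the class of simply connected compact subsets of $\R^2$ with non-empty interior and piecewise $C^1$ boundary. The {\bf nodal length} and the {\bf number of phase singularities} in $D\in\A$ are
$$
\LL_E(D):=\length\big(B_E^{-1}(0)\cap D\big),\qquad \NN_E(D):=\#\big((B_E^{\mathbb C})^{-1}(0)\cap D\big).
$$

To treat the two together, let $d\in\{1,2\}$ and define $F:\R^2\to\R^d$ by $F=b$ if $d=1$ and $F=(b,\widehat b)$ if $d=2$. The {\bf nodal measure} $\nu$ is the length measure ($d=1$) or the counting measure ($d=2$) on $F^{-1}(0)$, and $\nu(\f):=\int\f\,d\nu$. Then
\begin{equation}\label{e:scaling}
\LL_E(D)=R^{-1}\nu(RD)\quad(d=1),\qquad\qquad \NN_E(D)=\nu(RD)\quad(d=2).
\end{equation}

Points of $V:=\R^d\times\R^d\times\R^d$ are written $p=(u,v,w)$. We set
$$
\xi(x):=\big(F(x),\partial_1F(x),\partial_2F(x)\big)\in V,\qquad \rho(x-y):=\E\big[\xi(x)\xi(y)^{\top}\big].
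$$
The coordinates of $\xi(x)$ are independent. Those of $F(x)$ have variance $1$, and the others have variance $1/2$. Finally, $\Jac(v,w)$ means $\sqrt{v^2+w^2}$ if $d=1$ and $|\det(v,w)|$ if $d=2$.

\section{Main results}\label{s:main}

\subsection{The multivariate CLT}

For a random variable $X$ with finite positive variance, put $\widetilde X:=(X-\E X)/\sqrt{\Var X}$.

\begin{thm}[Peccati and Vidotto \cite{PV20}]\label{t:PV}
Let $D_1,\dots,D_m\in\A$, and let $C$ be the matrix with entries
$$
C_{i,j}:=\frac{\area(D_i\cap D_j)}{\sqrt{\area(D_i)\area(D_j)}} .
$$
As $E\to\infty$,
$$
\big(\widetilde\LL_E(D_1),\dots,\widetilde\LL_E(D_m)\big)\Longrightarrow N(0,C),\qquad
\big(\widetilde\NN_E(D_1),\dots,\widetilde\NN_E(D_m)\big)\Longrightarrow N(0,C).
$$
\end{thm}

\subsection{A CLT for test functions}

Let $\T$ be the vector space of bounded, compactly supported Borel functions $\f:\R^2\to\R$ of {\bf bounded variation}. This means that the distributional gradient $\nabla\f$ is a vector measure with finite total variation $\TV(\f)$. We use two standard inequalities (see \cite[Chapter 3]{AFP00}, in particular Proposition 3.62):
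\begin{equation}\label{e:BV}
\|\f(\cdot+z)-\f\|_{L^1}\leq |z|\TV(\f),\qquad \TV(\1_D)\leq\length(\partial D).
\end{equation}
By the second one, $\1_D\in\T$ for every $D\in\A$. Write $\f_R:=\f(\cdot/R)$ and
$$
\mu_1:=\frac1{2\sqrt2},\qquad \mu_2:=\frac1{4\pi},\qquad \sigma_1^2:=\frac1{256\pi},\qquad \sigma_2^2:=\frac{11}{64\pi^3}.
$$

\begin{thm}\label{t:test}
Let $d\in\{1,2\}$ and $\f\in\T$. Then $\E\,\nu(\f_R)=\mu_dR^2\int\f$ and, as $R\to\infty$,
\begin{gather}
\Var\nu(\f_R)=\sigma_d^2\,\|\f\|_{L^2}^2\,R^2\log R+O(R^2),\label{e:var}\\
\frac{\nu(\f_R)-\E\,\nu(\f_R)}{\sigma_dR\sqrt{\log R}}\Longrightarrow N\big(0,\|\f\|_{L^2}^2\big).\label{e:clt}
\end{gather}
\end{thm}

Theorem \ref{t:PV} follows by the Cram\'er--Wold device, for all bounded Borel sets with positive area and finite perimeter (Section \ref{ss:PV}). Taking $\f=\1_D$ in \eqref{e:var} and using \eqref{e:scaling}, we also recover the variance asymptotics of \cite{Ber02,NPR19}, in the form
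$$
\Var\LL_E(D)=\frac{\area(D)}{512\pi}\log E+O(1),\qquad
\Var\NN_E(D)=\frac{11\area(D)}{32\pi}E\log E+O(E).
$$

\begin{oss}\label{r:credit}
Recovering chaos kernels from expectations under shifts is classical; it is the integrated form of Stroock's formula \cite{Str87}. Nodal volumes are differentiated along such shifts in \cite{PS24}, and a weighted Rice formula is used in \cite{Ngu26} to identify the second chaos of a number of zeros. The integration by parts in the second chaos comes from \cite{NPR19}. The bound \eqref{e:Kbound} is a form of Arcones' inequality \cite{Arc94}, and the separation of near and far pairs of squares in the higher chaoses follows \cite{EL16,DNPR19,NPR19}; see \cite{Gas25} for a general statement. Extracting the logarithm from the non-oscillating part of a two-point function goes back to \cite{Ber02}. The covariogram step in the proof of \eqref{e:var} follows \cite{Mai23}.
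\end{oss}

\section{Proofs of main results}\label{s:proofs}

\subsection{The chaos expansion}

We first check that the nodal measure has a chaos expansion.

\begin{lem}\label{l:L2}
For $Q=[0,1)^2$, one has $\E[\nu(Q)^2]<\infty$.
\end{lem}

\begin{proof}
By \eqref{e:KR1}, $\E\,\nu(Q)<\infty$, so it suffices to show that the integral in \eqref{e:KR2} is finite. Let $x\neq y$ in $Q$, $t=|x-y|$ and $e=(y-x)/t$. The density of $(F(x),F(y))$ at the origin is $(2\pi)^{-d}(1-J_0(t)^2)^{-d/2}\leq ct^{-d}$.

Given $F(x)=F(y)=0$, the $d$ components of $F$ remain independent centered Gaussian fields, and variances do not increase. In particular, the conditional variance of $\partial_eb(x)$ is at most
$$
\Var\Big(\partial_eb(x)-\frac{b(y)-b(x)}t\Big)\leq ct^2,
$$
by Taylor's formula. Hence the conditional second moment of $\Jac(\nabla F(x))$ is at most $1$ if $d=1$. It is at most $ct^2$ if $d=2$, as one sees by writing the determinant in the basis $(e,e^\perp)$. The same holds at $y$. By the Cauchy--Schwarz inequality, the integrand in \eqref{e:KR2} is at most $c|x-y|^{d-2}$, which is integrable on $Q^2$.
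\end{proof}

Now define, on $V$,
$$
\Psi(u,v,w):=(2\pi)^{-d/2}e^{-|u|^2/2}\;\E\Jac\big(\partial_1F(0)+v,\ \partial_2F(0)+w\big).
$$
Since $F(x)$ and $\nabla F(x)$ are independent, \eqref{e:KR1} says that, for a smooth deterministic $f:\R^2\to\R^d$, the nodal measure of $F+f$ has mean density $\Psi(f,\partial_1f,\partial_2f)$.

\begin{lem}\label{l:Psi}
There are symmetric tensors $T_q\in V^{\otimes q}$, with $q!\|T_q\|^2\leq c\,2^q$ for all $q\geq0$, such that $\Psi=\sum_{q}P_q$ on $V$, where $P_q(p):=\langle T_q,p^{\otimes q}\rangle$. Moreover, $T_q=0$ for odd $q$, $P_0=\mu_d$, and
\begin{align}
P_2(u,v,w)&=\frac{\mu_d}2\big(|v|^2+|w|^2-|u|^2\big),\label{e:P2}\\
P_4(u,v,0)&=\frac{\mu_d}{16}\big(2|u|^4-4|u|^2|v|^2-|v|^4\big).\label{e:P4}
\end{align}
\end{lem}

\begin{proof}
Let $Z=(Z_0,Z_1,Z_2)$ be standard Gaussian in $V$, and put
$$
G(u,v,w):=(2\pi)^{-d/2}e^{-|u|^2/2}\Jac(v,w).
$$
Since $\E\, e^{-|Z_0+u|^2/2}=2^{-d/2}e^{-|u|^2/4}$ and $\Jac$ is homogeneous of degree $d$,
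$$
\Psi(p/\sqrt2)=\E\,G(Z+p)=\E\big[G(Z)e^{\langle p,Z\rangle-|p|^2/2}\big].
$$
By \eqref{e:S} for the Gaussian space spanned by $Z$, this equals $\sum_q\langle g_q,p^{\otimes q}\rangle$, where $\sum_qq!\|g_q\|^2=\E[G(Z)^2]<\infty$. The first claim follows with $T_q=2^{q/2}g_q$.

The function $\Psi$ is even in each of $u$, $v$, $w$ separately, and is unchanged when $v$ and $w$ are swapped. So the odd terms vanish, and the remaining claims only require the expansion of $\Psi(u,v,0)$. Let $Y$ have density $\pi^{-1}e^{-|y|^2}$ on $\R^2$. Then
$$
\Psi(u,v,0)=(2\pi)^{-d/2}\pi^{-(d-1)/2}\,e^{-|u|^2/2}\;\E|Y+v| .
$$
For $d=1$ this is the definition, with $v$ identified with $(v,0)$. For $d=2$ it follows from $\E|\det(a,\partial_2F(0))|=|a|/\sqrt\pi$, $a\in\R^2$. The circular means of $\cos^2$ and $\cos^4$ are $1/2$ and $3/8$, and $\E|Y|^k=\Gamma(1+k/2)$. Therefore
\begin{align*}
\E|Y+v|&=e^{-|v|^2}\,\E\big[|Y|\cosh(2\langle Y,v\rangle)\big]\\
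&=e^{-|v|^2}\Big(\E|Y|+|v|^2\,\E|Y|^3+\tfrac14|v|^4\,\E|Y|^5+O(|v|^6)\Big)\\
&=\frac{\sqrt\pi}2\Big(1+\frac{|v|^2}2-\frac{|v|^4}{16}+O(|v|^6)\Big).
\end{align*}
Multiplying by $e^{-|u|^2/2}=1-|u|^2/2+|u|^4/8+O(|u|^6)$ gives $P_0=\mu_d$, \eqref{e:P2} and \eqref{e:P4}.
\end{proof}

Let $\HH\subset L^2(\P)$ be the Gaussian space spanned by $F$, and define $j_x:V\to\HH$ by $j_xp:=\langle p,\xi(x)\rangle$. Then
$$
j_x^*h=\E[h\,\xi(x)],\qquad j_x^*j_y=\rho(x-y),\qquad \|j_x\|\leq1 .
$$

\begin{prop}\label{p:chaos}
Let $\f,\psi$ be bounded Borel functions with compact support. The projection of $\nu(\f)$ on the $q$th Wiener chaos is
\begin{equation}\label{e:chaos}
\nu^{[q]}(\f)=I_q\Big(\int\f(x)\,j_x^{\otimes q}T_q\,dx\Big).
\end{equation}
For $q\geq1$, one has $\E[\nu^{[q]}(\f)\nu^{[q]}(\psi)]=\iint\f(x)\psi(y)K_q(x-y)\,dx\,dy$, where
\begin{equation}\label{e:Kbound}
K_q(z):=q!\,\langle T_q,\rho(z)^{\otimes q}T_q\rangle\qquad\text{satisfies}\qquad |K_q(z)|\leq\Big(\frac{c_0}{1+|z|}\Big)^{q/2}
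\end{equation}
for an absolute constant $c_0$.
\end{prop}

\begin{proof}
By Lemma \ref{l:L2} and stationarity, $\nu(\f)$ is square-integrable, say $\nu(\f)=\sum_qI_q(g_q)$. Fix $h\in\HH$. Under the measure $e^{h-\|h\|^2/2}\,d\P$, the field $F$ has the law of $F+f$, where $f(x)=\E[hF(x)]$. Note that $(f,\partial_1f,\partial_2f)(x)=j_x^*h$. Computing the mean of $\nu(\f)$ under this measure, once by \eqref{e:S} and once by \eqref{e:KR1}, we get
$$
\sum_q\langle g_q,h^{\otimes q}\rangle=\int\f(x)\Psi(j_x^*h)\,dx=\sum_q\Big\langle\int\f(x)\,j_x^{\otimes q}T_q\,dx,\ h^{\otimes q}\Big\rangle .
$$
The sum and the integral can be exchanged because $\sum_q\|T_q\|\|h\|^q<\infty$. Replace $h$ by $sh$ and compare powers of $s\in\R$. The tensors $h^{\otimes q}$ span a dense subspace of the symmetric tensors, so \eqref{e:chaos} follows.

The covariance formula is the isometry property of $I_q$. Finally, $|K_q(z)|\leq q!\|T_q\|^2\|\rho(z)\|^q$, and Lemma \ref{l:Psi} and \eqref{e:decay} give the bound in \eqref{e:Kbound}.
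\end{proof}

\subsection{Proof of Theorem \ref{t:test}}

We need two more statements. The first one discards every chaos except the fourth.

\begin{prop}\label{p:rest}
For $\f\in\T$, one has $\Var\big(\nu(\f_R)-\nu^{[4]}(\f_R)\big)=O(R^2)$.
\end{prop}

\begin{proof}
The odd projections vanish. For $q=2$, \eqref{e:P2} shows that $P_2(\xi(x))$ is centered. Since $\Delta F=-F$,
$$
I_2(j_x^{\otimes2}T_2)=P_2(\xi(x))=\frac{\mu_d}2\big(|\nabla F(x)|^2-|F(x)|^2\big)=\frac{\mu_d}4\,\Delta|F|^2(x).
$$
Thus $\nu^{[2]}(\f_R)$ is the integral of the stationary, square-integrable field $-\frac{\mu_d}4\nabla|F|^2$ against the vector measure $\nabla\f_R$. By Minkowski's inequality, its norm in $L^2(\P)$ is at most $c\TV(\f_R)=cR\TV(\f)$.

For the higher projections, write
$$
\sum_{q\geq6}\nu^{[q]}(\f_R)=\sum_{n\in\Z^2}U_n,\qquad U_n:=\sum_{q\geq6}\nu^{[q]}(\f_R\1_{n+Q}).
$$
Only $O(R^2)$ of the $U_n$ are non-zero. Projections decrease norms, so Lemma \ref{l:L2} gives $|\E[U_nU_{n'}]|\leq\sup|\f|^2\,\E[\nu(Q)^2]\leq c$ for all $n,n'$. For $x\in n+Q$ and $y\in n'+Q$ we have $|n-n'|\leq2(1+|x-y|)$. Hence, if $|n-n'|\geq4c_0$, Proposition \ref{p:chaos} gives
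$$
|\E[U_nU_{n'}]|\leq\sup|\f|^2\sum_{q\geq6}\Big(\frac{2c_0}{|n-n'|}\Big)^{q/2}\leq\frac c{|n-n'|^3}.
$$
It follows that $\sum_{n'}|\E[U_nU_{n'}]|\leq c$ for every $n$, and so $\Var(\sum_nU_n)=O(R^2)$.
\end{proof}

The second statement produces the logarithm and both constants.

\begin{prop}\label{p:log}
As $R\to\infty$, one has $\int_{|z|\leq R}K_4(z)\,dz=\sigma_d^2\log R+O(1)$.
\end{prop}

\begin{proof}
A rotation of the plane acts orthogonally on $V$, by fixing $u$ and rotating the pair $(v,w)$. This action preserves $\Psi$, hence $T_4$. By isotropy, rotating $z$ conjugates $\rho(z)$ by the same action. So $K_4$ is radial. By \eqref{e:far}, for $t=|z|\geq1$,
$$
K_4(z)=\frac4{\pi^2t^2}\,k\Big(t-\frac\pi4\Big)+O(t^{-3}),\qquad k(s):=4!\,\langle T_4,M_s^{\otimes4}T_4\rangle,
$$
where
\begin{equation}\label{e:M}
M_s(u,v,w):=(u\cos s+v\sin s,\ -u\sin s+v\cos s,\ 0).
\end{equation}
Let $\bar k$ be the mean of the periodic function $k$. Since $k-\bar k$ has a bounded primitive, polar coordinates and an integration by parts give
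\begin{equation}\label{e:kbar}
\int_{|z|\leq R}K_4(z)\,dz=\frac8\pi\,\bar k\,\log R+O(1).
\end{equation}

Because $M_sM_{s'}=M_{s+s'}$ and $M_s^*=M_{-s}$, the operator $\Pi:=\frac1{2\pi}\int_0^{2\pi}M_s^{\otimes4}\,ds$ is an orthogonal projection. Thus $\bar k=4!\|\Pi T_4\|^2$. The tensor $\Pi T_4$ is symmetric, and $\langle\Pi T_4,p^{\otimes4}\rangle$ is the mean of $s\mapsto P_4(M_sp)$. To compute this mean, put
$$
\alpha:=|u|^2+|v|^2,\qquad\beta:=|u|^2-|v|^2,\qquad\delta:=|u|^2|v|^2-\langle u,v\rangle^2 .
$$
Then \eqref{e:P4} reads $P_4(u,v,0)=\frac{\mu_d}{64}(-3\alpha^2+6\alpha\beta+5\beta^2)$. The map $M_s$ preserves $\alpha$. It turns $\beta$ into $\beta\cos2s+2\langle u,v\rangle\sin2s$, which has mean $0$ and mean square $\alpha^2/2-2\delta$. Therefore
$$
\langle\Pi T_4,p^{\otimes4}\rangle=-\frac{\mu_d}{128}\,(\alpha^2+20\,\delta).
$$

This already shows that $\bar k>0$, which is all that Theorem \ref{t:PV} requires. For the exact value, recall that a symmetric tensor $T$ with $\langle T,p^{\otimes4}\rangle=\sum_\kappa a_\kappa p^\kappa$, in multi-index notation, satisfies $4!\|T\|^2=\sum_\kappa\kappa!\,a_\kappa^2$. If $d=1$, then $\alpha^2+20\delta=u^4+2u^2v^2+v^4$, for which this sum is $24+16+24=64$. If $d=2$, then
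\begin{align*}
\alpha^2+20\delta={}&u_1^4+u_2^4+v_1^4+v_2^4+2(u_1^2u_2^2+v_1^2v_2^2+u_1^2v_1^2+u_2^2v_2^2)\\
&+22(u_1^2v_2^2+u_2^2v_1^2)-40\,u_1u_2v_1v_2,
\end{align*}
for which it is $96+64+3872+1600=5632$. So $\bar k=\mu_1^2/256$ if $d=1$, and $\bar k=11\mu_2^2/32$ if $d=2$. In both cases $8\bar k/\pi=\sigma_d^2$, and \eqref{e:kbar} is the claim.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:test}}]
The formula for the mean is the case $q=0$ of \eqref{e:chaos}.

\smallskip
\noindent\emph{Variance.} Let $\gamma(z):=\int\f(x+z)\f(x)\,dx$, and choose $a\geq1$ such that $\gamma(z)=0$ for $|z|>a$. By Proposition \ref{p:chaos},
$$
\Var\nu^{[4]}(\f_R)=R^2\int_{|z|\leq aR}K_4(z)\,\gamma(z/R)\,dz .
$$
We have $|\gamma(z/R)-\gamma(0)|\leq c|z|/R$ by \eqref{e:BV}, and $|K_4(z)|\leq c|z|^{-2}$ by \eqref{e:Kbound}. So replacing $\gamma(z/R)$ by $\gamma(0)=\|\f\|_{L^2}^2$ changes the integral by $O(1)$. Proposition \ref{p:log} now yields
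\begin{equation}\label{e:var4}
\Var\nu^{[4]}(\f_R)=\sigma_d^2\|\f\|_{L^2}^2R^2\log R+O(R^2).
\end{equation}
Together with Proposition \ref{p:rest} and the orthogonality of the chaoses, this proves \eqref{e:var}.

\smallskip
\noindent\emph{Gaussian limit.} Write $\nu^{[4]}(\f_R)=I_4(g_R)$, where $g_R=\int\f_R(x)\tau_x\,dx$ and $\tau_x:=j_x^{\otimes4}T_4$. Fix $r\in\{1,2,3\}$ and expand $T_4$ in the canonical basis. Then $\langle\tau_{x_1}\otimes_r\tau_{x_2},\tau_{x_4}\otimes_r\tau_{x_3}\rangle$ is a fixed linear combination of products of eight entries of $\rho$. In each product, $r$ entries are evaluated at each of $x_1-x_2$ and $x_3-x_4$, and $4-r$ at each of $x_2-x_3$ and $x_4-x_1$. Let $S$ be a disc containing the support of $\f$. Using $\|\rho(z)\|\leq c|z|^{-1/2}$ and rescaling by $R$, we obtain
\begin{equation}\label{e:contr}
\|g_R\otimes_rg_R\|^2\leq c\,R^{8-4}\int_{S^4}\prod_{i=1}^4|x_i-x_{i+1}|^{-\lambda_i}\,dx_1\cdots dx_4,
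\end{equation}
where $x_5:=x_1$ and $\lambda=\frac12(r,4-r,r,4-r)$.

An integral of this form is finite if one exponent is $0$ and the other three are less than $2$: take the three corresponding differences as new variables. By H\"older's inequality, it is also finite for any average of such exponent vectors. Now $(\frac12,\frac32,\frac12,\frac32)$ is the average of $(0,\frac32,1,\frac32)$ and $(1,\frac32,0,\frac32)$, which settles $r=1$ and, by symmetry, $r=3$. For $r=2$, the vector $(1,1,1,1)$ is the average of the four permutations of $(0,\frac43,\frac43,\frac43)$.

So the right-hand side of \eqref{e:contr} is $O(R^4)$, and the three contractions of $g_R/(\sigma_dR\sqrt{\log R})$ have norm $O(1/\log R)$. By \eqref{e:var4} and Theorem \ref{t:FMT},
$$
\frac{\nu^{[4]}(\f_R)}{\sigma_dR\sqrt{\log R}}\Longrightarrow N\big(0,\|\f\|_{L^2}^2\big).
$$
By Proposition \ref{p:rest}, the difference between this variable and the one in \eqref{e:clt} tends to $0$ in $L^2(\P)$.
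\end{proof}

\subsection{Proof of Theorem \ref{t:PV}}\label{ss:PV}

Given $\theta\in\R^m$, the function $\f=\sum_i\theta_i\area(D_i)^{-1/2}\1_{D_i}$ belongs to $\T$, and $\|\f\|_{L^2}^2=\langle\theta,C\theta\rangle$. By \eqref{e:clt} and the Cram\'er--Wold device,
$$
\bigg(\frac{\nu(RD_i)-\E\,\nu(RD_i)}{\sigma_dR\sqrt{\area(D_i)\log R}}\bigg)_{1\leq i\leq m}\Longrightarrow N(0,C).
$$
By \eqref{e:var}, the ratio of the $i$th denominator to the standard deviation of $\nu(RD_i)$ tends to $1$. In view of \eqref{e:scaling}, the cases $d=1$ and $d=2$ are the two assertions of the theorem. \qed

\appendix

\section{Ancillary results}\label{app}

\subsection{Covariances}

Differentiating $J_0(|x-y|)$ and using $J_0'=-J_1$ and $J_1'(t)=J_0(t)-J_1(t)/t$, one finds, for $z=(t,0)$ with $t>0$,
$$
\rho(t,0)=\begin{pmatrix}J_0(t)&J_1(t)&0\\-J_1(t)&J_0(t)-J_1(t)/t&0\\0&0&J_1(t)/t\end{pmatrix}.
$$
Each entry stands for that multiple of the $d\times d$ identity matrix. We use the following facts from \cite{Wat44}: $|J_0(t)|<1$ for $t>0$; $J_0(t)=1-t^2/4+O(t^4)$ near $0$; and, for $t\geq1$,
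$$
J_0(t)+iJ_1(t)=\sqrt{\frac2{\pi t}}\;e^{i(t-\pi/4)}+O(t^{-3/2}).
$$
With $M_s$ as in \eqref{e:M}, the last formula gives
\begin{equation}\label{e:far}
\rho(t,0)=\sqrt{\frac2{\pi t}}\;M_{t-\pi/4}+O(t^{-3/2}),\qquad t\geq1 .
\end{equation}
Since $\|\rho(z)\|$ is bounded and, by isotropy, radial,
\begin{equation}\label{e:decay}
\|\rho(z)\|\leq c\,(1+|z|)^{-1/2},\qquad z\in\R^2 .
\end{equation}

\subsection{Chaos}

See \cite[Chapter 2]{NP12} and \cite[Chapters 3 and 14]{Jan97} for the following facts. Let $\HH\subset L^2(\P)$ be a closed separable space of centered jointly Gaussian variables. Every square-integrable $\sigma(\HH)$-measurable variable $X$ has a unique orthogonal expansion $X=\sum_{q\geq0}I_q(g_q)$, with $g_q\in\HH^{\otimes q}$ symmetric. For symmetric $g,g'$ one has $\E[I_q(g)I_q(g')]=q!\langle g,g'\rangle$. For $h\in\HH$, one has $I_2(h^{\otimes2})=h^2-\|h\|^2$ and $e^{h-\|h\|^2/2}=\sum_qI_q(h^{\otimes q})/q!$. Consequently,
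\begin{equation}\label{e:S}
\E\big[Xe^{h-\|h\|^2/2}\big]=\sum_{q\geq0}\langle g_q,h^{\otimes q}\rangle .
\end{equation}
The {\bf Cameron--Martin formula} states that, under $e^{h-\|h\|^2/2}\,d\P$, the elements $h'$ of $\HH$ are jointly Gaussian with unchanged covariances and with means $\E[hh']$.

The {\bf contraction} $g\otimes_rg'\in\HH^{\otimes(2q-2r)}$ pairs $r$ factors of $g$ with $r$ factors of $g'$ through the inner product. We use the fourth moment theorem in the following form; the case $s=0$ is trivial.

\begin{thm}[{\cite{NP05}; \cite[Theorem 5.2.7]{NP12}}]\label{t:FMT}
Let $q\geq2$, and let $g_n\in\HH^{\otimes q}$ be symmetric. If $q!\|g_n\|^2\to s^2$ and $\|g_n\otimes_rg_n\|\to0$ for $r=1,\dots,q-1$, then $I_q(g_n)\Longrightarrow N(0,s^2)$.
\end{thm}

\subsection{Kac--Rice formulae}

Let $d\in\{1,2\}$, and let $X:\R^2\to\R^d$ be a smooth Gaussian field, not necessarily centered, such that $(X(x),\nabla X(x))$ is non-degenerate for every $x$. Then $0$ is almost surely a regular value of $X$ \cite[Propositions 6.5 and 6.11]{AW09}. Denote by $\nu_X$ the nodal measure of $X$, and by $\mathsf p_W$ the density of a random vector $W$. For every bounded Borel set $A$ \cite[Theorems 6.2 and 6.8]{AW09},
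\begin{equation}\label{e:KR1}
\E\,\nu_X(A)=\int_A\E\big[\Jac(\nabla X(x))\,\big|\,X(x)=0\big]\,\mathsf p_{X(x)}(0)\,dx .
\end{equation}
Suppose also that $(X(x),X(y))$ is non-degenerate for $x\neq y$. Then \cite[Theorems 6.3 and 6.9]{AW09} the integral
\begin{equation}\label{e:KR2}
\iint_{A^2}\E\big[\Jac(\nabla X(x))\Jac(\nabla X(y))\,\big|\,X(x)=X(y)=0\big]\,\mathsf p_{(X(x),X(y))}(0,0)\,dx\,dy,
\end{equation}
finite or not, equals $\E[\nu_X(A)^2]$ if $d=1$, and $\E[\nu_X(A)(\nu_X(A)-1)]$ if $d=2$.

\end{document}
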